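\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ps}{\mathbb P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calU}{\mathcal U}
\newcommand{\bV}{\mathbf V}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
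\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\title[Rank functions on crossed products beyond amenability]{Sylvester matrix rank functions on crossed products beyond amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\calA=C_K(X)\rtimes G$ be the algebraic crossed product, over a field $K$, of an action on the Cantor set with an ergodic invariant measure. For $G=\Z$, Ara and Claramunt proved that the measure extends to exactly one Sylvester matrix rank function on $\calA$, and that the rank completion is the von Neumann continuous factor $\calM_K$. We extend this to all essentially free actions of infinite amenable groups. We also extend it, with the completion identified after tensoring with $\calM_K$, to a class of actions of free-by-amenable groups. The class contains the actions of free groups, limit groups and closed hyperbolic $3$-manifold groups on their profinite completions. For $F_2\times\Z$ the completion itself is $\calM_K$, so the conclusion of the theorem does not characterize amenability. In the opposite direction, uniqueness fails in characteristic zero for every atomless action of a finitely generated free group with spectral gap.
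\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}

Sylvester matrix rank functions play for rings the role that traces play for operator algebras. They describe homomorphisms to simple artinian rings \cite{Sch}, and they are the language of recent work on the Atiyah and L\"uck approximation conjectures \cite{Jaik}. In this dictionary the hyperfinite $II_1$ factor corresponds to von Neumann's continuous factor $\calM_K$, the rank completion of $\varinjlim M_{2^n}(K)$.

Let a countable group $G$ act on a totally disconnected compact metrizable space $X$, preserving a probability measure $\mu$. Let $C_K(X)$ be the algebra of locally constant functions with values in a field $K$, and put $\calA=C_K(X)\rtimes G$. Call a rank function on $\calA$ \emph{compatible} if $\rk(\chi_U)=\mu(U)$ for all clopen sets $U$. Ara and Claramunt \cite{AC} treated the case where $G=\Z$, $X$ is infinite, and $\mu$ is ergodic and of full support. They showed that there is exactly one compatible rank function, that it is extremal, and that the completion $\ol\calA$ is isomorphic to $\calM_K$. Their isomorphism respects the involutions when that of $K$ is positive definite.

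The von Neumann algebra of a free ergodic action of an infinite group is hyperfinite precisely when the group is amenable. One therefore expects amenability to be the exact range of this theorem, and several results point that way. Elek embedded amenable group algebras in completions of ultramatricial algebras \cite{Elek13}, and used orbit equivalence to identify the completions attached to complex lamplighter algebras over amenable groups \cite{Elek16}. Jiang and Li \cite{JL} extended rank functions along amenable extensions. Outside the amenable case, a recent lemma of Chen \cite[Lemma 3.3]{Chen}, based on the Novikov ring methods of Kielak and Okun--Schreve, gives uniqueness when $X$ is the profinite completion of a finitely generated RFRS group. It does not identify the completion. For general groups in positive characteristic there may be no compatible rank function at all, since $K[G]$ need not be directly finite \cite{BLMM}.

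We show that amenability is sufficient but not necessary. Suppose that $G$ is infinite and has a normal subgroup $N$ which is a finite direct product of free groups, with $G/N$ amenable. We consider the ergodic actions satisfying Hypothesis \ref{hyp}. For $N=1$ these are all the essentially free ergodic actions of $G$. Every such $G$ has actions of this kind, and the profinite completions of free groups, limit groups and closed hyperbolic $3$-manifold groups are examples. Over every field we prove the following.
\begin{enumerate}[(1)]
\item There is exactly one compatible rank function on $\calA$, and the completion of $\calA\otimes\calM_K$ is isomorphic to $\calM_K$ (Theorem \ref{thm-main}).
\item If $G$ is amenable, then $\ol\calA\cong\calM_K$, as $*$-algebras for any involution of $K$ (Theorem \ref{thm-amenable}).
\item The completion itself is $\calM_K$ after taking the product with any action as in (2). For instance, the crossed product of $F_2\times\Z$ acting on its profinite completion has only one rank function, and its completion is $\calM_K$ (Corollary \ref{cor-product}).
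\end{enumerate}
Statement (2) follows the method of \cite{Elek16}. The main point is the non-amenable case. There we prove a formula for the rank of a matrix over $B\rtimes F$, with $F$ free and $B$ an arbitrary algebra. It implies that, after amplification, the generators of $F$ are close in rank to the generators of a \emph{nilpotent} group. The Rokhlin lemma for that group then supplies the approximating matrix algebras.

Some hypothesis on the action is needed. In characteristic zero, an atomless action of a finitely generated free group with spectral gap has infinitely many compatible rank functions (Theorem \ref{thm-space}). This applies to the lamplighter algebra $K[\Z_2\wr F_2]$, whereas $K[\Z_2\wr\Z]$ is the motivating example of \cite{AC}. Two questions remain open. We do not know whether the tensor factor $\calM_K$ in (1) can always be omitted, nor whether uniqueness fails for some free action of every non-amenable group.

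Section \ref{sec-background} contains the tools on completions, dimensions and Rokhlin functions. Section \ref{sec-main} proves the rank formula and constructs the approximating algebras for a free group. Statements (1)--(3) are proved in Section \ref{sec-rank}. Section \ref{sec-space} studies how the set of compatible rank functions depends on the action.

\section{Background and preliminaries}\label{sec-background}

Rings and subrings are unital, and tensor products are over $K$. The canonical units of $\calA$ are written $t_g$, so that $t_g\chi_Ut_g^{-1}=\chi_{gU}$.

\subsection{Rank functions and completions}

By a \emph{rank function} we mean a Sylvester matrix rank function, not necessarily faithful. The rank functions on $R$ form a convex set $\Ps(R)$. The rule $\dim(R^m/aR^n)=m-\rk(a)$ identifies them with the nonnegative functions on finitely presented right modules which are additive on direct sums, have $\dim R=1$, and satisfy
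\begin{equation}\label{eq-dim}
\dim M_3\le\dim M_2\le\dim M_1+\dim M_3\qquad\text{for } M_1\to M_2\to M_3\to0\text{ exact.}
\end{equation}
The same holds for left modules \cite[Chapter 7]{Sch}. We write $\ol R$ for the Hausdorff completion in the pseudo-metric $\rk(a-b)$.

Let $\calU=\varinjlim M_{n!}(K)$. Then $\ol\calU\cong\calM_K$ by a theorem of von Neumann (see \cite{AC2}). A rank function on a $K$-algebra $R$ extends uniquely to $R\otimes\calU$, and we put
$$\wt R=\ol{R\otimes\calU}.$$
This is what we mean by the completion of $R\otimes\calM_K$. We have $M_k(\calU)\cong\calU\cong\calU\otimes\calU$. In particular there is an isomorphism $M_k(\wt R)\cong\wt R$ which preserves normalized ranks and sends $a1_k$ to $a$ for all $a\in R$. An algebra is \emph{matricial} if it is a finite product of matrix algebras over $K$.

\begin{lemma}\label{lem-regular}
Let $Q$ be complete for a faithful rank function. If $\inf_y\rk(a-aya)=0$ for a dense set of $a\in Q$, then $Q$ is von Neumann regular.
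\end{lemma}

\begin{proof}
The condition passes to limits, so it holds for every $a$. Put $a_0=a$, and choose $y_n$ so that $a_{n+1}=a_n-a_ny_na_n$ has rank at most $2^{-n}$. Replacing $y_n$ by $y_na_ny_n$ multiplies $a_{n+1}$ on the left by $1+a_ny_n$, so we may assume $\rk(y_n)\le\rk(a_n)$. Then $a_n=a-az_na$, where $z_0=0$ and $z_{n+1}=z_n+(1-z_na)y_n(1-az_n)$. The sequence $(z_n)$ is Cauchy, and its limit $z$ satisfies $a=aza$.
\end{proof}

\begin{lemma}\label{lem-recognition}
Let $R$ be a $K$-algebra of countable dimension with an extremal rank function. Suppose that every finite subset of $R$ can be approximated arbitrarily well inside matricial subalgebras of $\wt R$. Then $\wt R\cong\calM_K$.
\end{lemma}

\begin{proof}
The commutant of $M_{n!}(K)$ in $\calU$ is isomorphic to $\calU$. So the approximation property holds for finite subsets of $R\otimes M_{n!}(K)$, and hence of $\wt R$. By Lemma \ref{lem-regular}, $\wt R$ is regular. Its rank function is extremal, because the terms of a proper convex decomposition are continuous and agree on $R\otimes\calU$. Thus $\wt R$ is simple and right and left self-injective \cite[Theorems 19.7 and 19.14]{Goo}. As it contains $\calU$, it is a continuous factor. By \cite[Theorem 2.2]{AC2}, a continuous factor with a dense subalgebra of countable dimension and with this approximation property is isomorphic to $\calM_K$.
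\end{proof}

\subsection{Subspaces and their dimension}

We need linear algebra over a ring $R$ with an arbitrary rank function. The following device is standard for integer valued functions \cite{CB}. The finitely presented additive functors from finitely presented left $R$-modules to abelian groups form an abelian category, in which kernels and cokernels are computed objectwise \cite{Aus}. Each object has a projective resolution
$$0\to\Hom(M_3,-)\to\Hom(M_2,-)\to\Hom(M_1,-)\to\Phi\to0$$
with $M_1\to M_2\to M_3\to0$ exact. Put $d(\Phi)=\dim M_1-\dim M_2+\dim M_3$. By the Schanuel and horseshoe lemmas, $d$ is well defined and additive on short exact sequences. It is nonnegative by \eqref{eq-dim}.

Let $\bV$ be the forgetful functor, and call the subobjects of $\bV^n$ \emph{subspaces}. An $m\times n$ matrix $a$ is a morphism $\bV^n\to\bV^m$, and $d(\ker a)=n-\rk(a)$. For a subring $B\subseteq R$, let $\calL_B(n)$ be the set of subspaces of $\bV^n$ of the form $a(\ker b)$, with $a,b$ matrices over $B$. These are the subspaces defined by linear equations over $B$ with auxiliary unknowns. They are therefore closed under finite sums and intersections, and under images and preimages by matrices over $B$. Since
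$$d(a(\ker b))=\rk\begin{pmatrix}a\\ b\end{pmatrix}-\rk(b),$$
the values of $d$ on $\calL_B(n)$ depend only on the restriction of $\rk$ to $B$.

\subsection{Filtrations and rank functions}

Fix finitely presented $R$-modules $C_i$, called \emph{cells}, with \emph{costs} $w_i\ge0$. We assume that $R$ is one of the cells. For a finitely generated module $M$, let $g(M)$ be the infimum of $\sum_jw_{i_j}$ over all filtrations $0=M_0\subseteq\dots\subseteq M_L=M$ in which $M_j/M_{j-1}$ is a quotient of $C_{i_j}$. Then $g$ is subadditive on extensions and does not increase on passing to quotients. Put $\gamma(M)=\lim_kg(M^k)/k$. The next lemma is a Hahn--Banach argument, in the spirit of the description of rank functions as states in \cite{HL}.

\begin{lemma}\label{lem-duality}
For each finitely presented $M$ there is a nonnegative function $p$ on finitely presented modules which is additive on direct sums, satisfies \eqref{eq-dim}, and has $p(M)=\gamma(M)$ and $p(C_i)\le w_i$ for all $i$. Either $p=0$, or $p/p(R)$ corresponds to a rank function.
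\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of nonnegative functions $q$ on isomorphism classes of finitely presented modules such that $q(Y\oplus Z)\le q(Y)+q(Z)$, $q(Z^k)=kq(Z)$, and
$$q(M_3\oplus Z)\le q(M_2\oplus Z)\le q(M_1\oplus M_3\oplus Z)$$
whenever $M_1\to M_2\to M_3\to0$ is exact.

We claim that $\gamma\in\mathcal S$. Only the last inequality needs proof. Let $I$ be the image of $M_1$ in $M_2$, and filter $(M_2\oplus Z)^k$ by the submodules $(M_2\oplus Z)^j\oplus I$, $0\le j<k$. All $k+1$ factors are quotients of $M_1\oplus M_3\oplus Z$. Hence $\gamma(M_2\oplus Z)\le g(M_1\oplus M_3\oplus Z)$, and applying this to direct powers proves the claim.

For $q\in\mathcal S$ and a module $Y$, let $q_Y(Z)$ be the limit of the decreasing nonnegative sequence $q(Z\oplus Y^j)-jq(Y)$. Then $q_Y\in\mathcal S$, $q_Y\le q$, and $q_Y(Z\oplus Y)=q_Y(Z)+q(Y)$. The set
$$\{q\in\mathcal S: q\le\gamma,\ q(Z\oplus M)=q(Z)+\gamma(M)\text{ for all }Z\}$$
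contains $\gamma_M$, and it is closed under infima of chains and under $q\mapsto q_Y$. By Zorn's lemma it has a minimal element $p$. Then $p=p_Y$ for all $Y$, so $p$ is additive, and the other properties follow.
\end{proof}

\subsection{Rokhlin functions}

\begin{lemma}\label{lem-rokhlin}
Let $\pi\colon G\to\Gamma$ be a homomorphism onto an amenable group. Suppose that $(X,\mu)$ has a measurable factor on which $G$ acts through an essentially free action of $\Gamma$. Given a finite set $S\subseteq G$ and $\eps>0$, there is a locally constant map $\phi\colon X\to\Gamma$ with
$$\mu\{y:\phi(gy)\ne\pi(g)\phi(y)\}<\eps\qquad(g\in S).$$
The characteristic functions $e_\omega$ of the sets $\phi^{-1}(\omega)$ satisfy $\rk(t_g-\sum_\omega e_{\pi(g)\omega}t_ge_\omega)<\eps$ for $g\in S$ and every compatible rank function.
\end{lemma}

\begin{proof}
The orbit relation of the factor is an increasing union of finite relations \cite{OW}. Choose a large one and a measurable transversal for it. Send each point to the element of $\Gamma$ which carries the representative of its class to that point. Pull this map back to $X$ and approximate it in measure by a locally constant one. For the last assertion, the difference equals $t_g\chi_U$, where $U$ is the displayed set.
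\end{proof}

\section{The main construction}\label{sec-main}

In this section $F$ is free on $s_1,\dots,s_r$. We abbreviate $t_{s_i}$ to $t_i$ and put $t_0=1$.

\subsection{A formula for the rank}

Let $R$ be a $K$-algebra with a rank function, let $B$ be a subalgebra, and let $t_1,\dots,t_r$ be units of $R$ with $t_iBt_i^{-1}=B$.

\begin{definition}
These data have the \emph{Rokhlin property} if the following holds for every $\eps>0$ and every quotient $\Gamma$ of $F$ by a term of its lower central series. There are orthogonal idempotents $e_\omega\in R$, $\omega\in\Gamma$, almost all zero and with sum $1$, which commute with $B$ and satisfy $\rk(t_i-\sum_\omega e_{s_i\omega}t_ie_\omega)<\eps$ for $1\le i\le r$.
\end{definition}

The right side of the formula below is the shrunk subspace expression for noncommutative rank. Chen \cite[Section 4.3]{Chen} constructs one rank function given by such an expression, over a regular ring $B$. We show that it is forced. Step 2 of the proof is a version of the Wong sequence argument \cite{IQS}, truncated as in \cite{BJP}. Step 3 uses approximate Harder--Narasimhan filtrations.

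\begin{theorem}\label{thm-formula}
Assume the Rokhlin property. Let $x=\sum_{i=0}^rx_it_i$, where the $x_i$ are $m\times n$ matrices over $B$. For a subspace $V\subseteq\bV^n$ put $V^+=\sum_{i=0}^rx_it_iV$. Then
$$n-\rk(x)=\sup_{V\in\calL_B(n)}\big(d(V)-d(V^+)\big).$$
\end{theorem}

\begin{proof}
Write $\nu=d(\ker x)$ for the left side and $\Delta\ge0$ for the right side. Since $xV\subseteq V^+$, we have $\nu\ge\Delta$.

\emph{Step 1. Unipotent twists do not change the rank.} Let $\sigma\colon F\to GL_q(K)$ be unitriangular, so that it factors through some $\Gamma$ as in the definition. Put $x^\sigma=x_0\otimes1+\sum_{i\ge1}x_it_i\otimes\sigma(s_i)$. The unit $T=\sum_\omega e_\omega\otimes\sigma(\omega)$ commutes with $B$. It conjugates $t_i'\otimes1$ to $t_i'\otimes\sigma(s_i)$, where $t_i'=\sum_\omega e_{s_i\omega}t_ie_\omega$. Letting $\eps\to0$ gives $\rk(x^\sigma)=q\rk(x)$.

\emph{Step 2. A subspace defined over $R$.} Fix $L\ge3$. Let $\sigma(s_i)$ be left multiplication by $1+z_i$ on the free algebra $K\langle z_1,\dots,z_r\rangle$ modulo the words of length greater than $L$. Here $q$ is the number of words of length at most $L$. The kernel $Z$ of $x^\sigma$ consists of the families $(\xi_w)_{|w|\le L}$ with
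$$x\xi_\emptyset=0,\qquad x\xi_{z_iw}=-x_it_i\xi_w\quad(|w|<L,\ 1\le i\le r).$$
Order the words by length, and filter $Z$ by the vanishing of initial coordinates. Each of the $q$ factors embeds in $\ker x$, and $d(Z)=q\nu$ by Step 1. So each factor has dimension $\nu$.

Let $U_j\subseteq\bV^n$ be the sum of the projections of $Z$ to the coordinates $w$ with $|w|\le j$. Then $U_0\subseteq\ker x$ and $d(U_0)=\nu$. For $j<L$ the equations give $x_it_iU_j\subseteq xU_{j+1}$ when $i\ge1$. This also holds for $i=0$, since $x_0=x-\sum_{i\ge1}x_it_i$. Choose $j<L$ with $d(U_{j+1})\le d(U_j)+n/L$, and put $U=U_j$ and $U'=xU_{j+1}$. Then
\begin{equation}\label{eq-shrunk}
U^+\subseteq U',\qquad d(U)-d(U')\ge\nu-n/L.
\end{equation}

\emph{Step 3. Descent to $B$.} For $0\le l\le L$ put
$$f_l=\sup_{V\in\calL_B(n)}\Big(d(U\cap V)-\frac lL\,d(V)\Big).$$
Define $f_l'$ in the same way from $U'$ and $\calL_B(m)$. Then $f_0=d(U)$, $f_0'=d(U')$ and $f_L=f_L'=0$. Choose $V_l$ and $V_l'$ attaining these suprema up to $\eta>0$. We have $f_l-f_{l+1}\le d(V_l)/L+\eta$ and $f'_{l-1}-f'_l\ge d(V_l')/L-\eta$. Summing gives
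\begin{equation}\label{eq-sum}
d(U)-d(U')\le\frac1L\sum_{l=1}^{L-2}\big(d(V_{l+1})-d(V_l')\big)+\frac{2n}L+2L\eta.
\end{equation}

Fix $l$ and $i$, and write $V=V_{l+1}$, $V'=V_l'$ and $a=x_it_i$. Since $t_i$ normalizes $B$, it permutes $\calL_B(n)$. Hence $V\cap a^{-1}V'\in\calL_B(n)$ and $V'+aV\in\calL_B(m)$. Put
$$\delta=d\big(V/(V\cap a^{-1}V')\big)=d\big((V'+aV)/V'\big).$$
As $aU\subseteq U'$, the map $a$ induces a monomorphism
$$\frac{U\cap V}{U\cap V\cap a^{-1}V'}\longrightarrow\frac{U'\cap(V'+aV)}{U'\cap V'}.$$
By the choice of $V$, the source has dimension at least $(l+1)\delta/L-\eta$. By the choice of $V'$, the target has dimension at most $l\delta/L+\eta$. Thus $\delta\le2L\eta$.

It follows that $d(V_{l+1}^+)\le d(V_l')+2(r+1)L\eta$. So each term of the sum in \eqref{eq-sum} is at most $\Delta+2(r+1)L\eta$. Letting $\eta\to0$ and using \eqref{eq-shrunk}, we get $\nu\le\Delta+3n/L$. Now let $L\to\infty$.
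\end{proof}

\begin{corollary}\label{cor-formula}
\begin{enumerate}[(i)]
\item Two rank functions on a crossed product $B\rtimes F$ which have the Rokhlin property and agree on $B$ are equal.
\item If in Theorem \ref{thm-formula} the $t_i$ commute with $B$, then $\rk(\sum_ix_it_i)\ge\rk(\sum_ix_i)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $V\in\calL_B(n)$ then $V^+\in\calL_B(m)$. So the two functions agree on matrices of the form $\sum_ix_it_i$. For an invertible matrix $u$, every rank function satisfies
$$\rk\begin{pmatrix}a&-b\\ c&u\end{pmatrix}=\rk(a+bu^{-1}c)+\rk(u).$$
Using this with $u=1$ to shorten words, and with $u=t_i$ to remove inverses, reduces any matrix to that form.

(ii) Now $t_iV=V$ for $V\in\calL_B(n)$. Hence $(\sum_ix_i)V\subseteq V^+$, and $d(V)-d(V^+)\le n-\rk(\sum_ix_i)$.
\end{proof}

\subsection{The profinite completion of a free group}

Put $\calA_F=C_K(\wh F)\rtimes F$, where $\wh F$ is the profinite completion. Haar measure is the only invariant probability measure, so every rank function on $\calA_F$ is compatible. A nilpotent quotient $\Gamma$ of $F$ is residually finite, and hence acts freely on the factor $\wh\Gamma$ of $\wh F$. So Lemma \ref{lem-rokhlin} applies to every nilpotent quotient. In particular the Rokhlin property holds for every rank function on an algebra containing $\calA_F$, and every $B$ which is normalized by $F$ and commutes with $C_K(\wh F)$.

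\begin{lemma}\label{lem-free}
The algebra $\calA_F$ has exactly one rank function, and $Q=\wt{\calA_F}$ is regular.
\end{lemma}

\begin{proof}
Let $(H_j)$ be a cofinal chain of normal subgroups of finite index. Then $\calA_F$ is the union of the algebras $C_K(F/H_j)\rtimes F$, which act on $K[F/H_j]$. An ultralimit of the normalized ranks is a rank function. Uniqueness is Corollary \ref{cor-formula}(i) with $B=C_K(\wh F)$. Indeed, every matrix over $B$ is equivalent to a diagonal matrix of characteristic functions, so the measure determines the rank on $B$.

Let $a\in M_n(\calA_F)$ have cokernel $M$. Lemma \ref{lem-duality}, with the single cell $\calA_F$ of cost $1$, gives $\gamma(M)\le n-\rk(a)$. Thus for $\eps>0$ and large $k$, the module $M^k$ has at most $k(n-\rk(a)+\eps)$ generators. Writing $a_k=a\otimes1_k$, we get a matrix $y$ with $\rk(1-a_ky)\le k(n-\rk(a)+\eps)$. Elementary operations transform $\operatorname{diag}(a_k,1-a_ky)$ into $\operatorname{diag}(a_k-a_kya_k,1)$. Hence $\rk(a_k-a_kya_k)\le k\eps$, and Lemma \ref{lem-regular} applies.
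\end{proof}

The next proposition is where we use Theorem \ref{thm-formula} for a ring $B$ that is not regular.

\begin{proposition}\label{prop-nilpotent}
For every $\eps>0$ there are $k\ge1$ and $u_1,\dots,u_r\in GL_k(Q)$ which generate a nilpotent group and satisfy $\rk(t_i1_k-u_i)\le\eps k$.
\end{proposition}

\begin{proof}
Let $B$ be the Kronecker algebra with basis $e,f,b_0,\dots,b_r$, where $e,f$ are orthogonal idempotents with sum $1$ and $b_i=eb_if$. Over $R=\calA_F\otimes B$ consider the right modules
$$M=eR\Big/\sum_{i=1}^r(b_i-b_0t_i)R,\qquad C=eR\Big/\sum_{i=1}^r(b_i-b_0)R.$$
Corollary \ref{cor-formula}(ii), applied to the row $(b_i-b_0t_i)_i$, shows that $\dim M\le\dim C$ for every rank function on $R$. Take as cells $R$, of cost $1$, and $C$, of cost $0$. Lemma \ref{lem-duality} gives $\gamma(M)=0$. So some $M^k$ has a filtration $(M_j)_{j=0}^L$ with cyclic factors, all of which are quotients of $C$ except for at most $\eps k/(r+1)$ \emph{exceptional} ones.

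As an $\calA_F$-module, $M^k=\calA_F^k\oplus\calA_F^k$, with $(\xi,\eta)e=(\xi,0)$ and $(\xi,\eta)b_i=(0,t_i\xi)$. Choose a generator $(\xi_j,\eta_j)$ of $M_j$ modulo $M_{j-1}$. If $j$ is not exceptional, we can take $\eta_j=0$ and
$$(0,(t_i-1)\xi_j)=(\xi_j,0)(b_i-b_0)\in M_{j-1}\qquad(1\le i\le r).$$
Put $V_j=\sum_{l\le j}\xi_l\calA_F$, so that $V_L=\calA_F^k$. Let $P\subseteq\calA_F^k$ be generated by the elements $\eta_j$ and $(t_i-1)\xi_j$ with $j$ exceptional. It has at most $\eps k$ generators. Induction on $j$ gives
$$(t_i-1)V_j\subseteq V_{j-1}+P,\qquad M_j\subseteq V_j\oplus(V_j+P).$$

Replace $V_j$ and $P$ by the submodules of $Q^k$ that they generate. Since $Q$ is regular, $V_j=V_{j-1}\oplus V_j'$ with $V_j'$ projective. The restriction of $t_i-1$ to $V_j'$ is therefore the sum of a map into $V_{j-1}$ and a map into $P$. So there is $u_i\in M_k(Q)$ such that $(u_i-1)V_j\subseteq V_{j-1}$ for all $j$, and $t_i1_k-u_i$ has image in $P$. The $u_i$ are unitriangular for one finite flag, so they generate a nilpotent group.
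\end{proof}

\begin{proposition}\label{prop-matricial}
Let $S\subseteq\calA_F$ and $S_0\subseteq C_K(\wh F)$ be finite, and let $\eps>0$. Some matricial subalgebra of $Q$ contains $S_0$ and approximates each element of $S$ within $\eps$.
\end{proposition}

\begin{proof}
We first approximate the generators, using Fell's absorption trick twice. Take $u_i$ as in Proposition \ref{prop-nilpotent}, and let $\Gamma\subseteq GL_k(Q)$ be the group they generate. Apply Lemma \ref{lem-rokhlin} to the homomorphism $s_i\mapsto u_i$. The resulting map $\phi\colon\wh F\to\Gamma$ factors through a finite quotient $\Omega$ of $F$. For each $i$ we have $\phi(s_i\omega)=u_i\phi(\omega)$ for all but $\eps|\Omega|$ elements $\omega\in\Omega$.

Let $\sigma$ be the regular representation of $\Omega$, let $E_{\omega,\omega'}$ be the matrix units of $M_\Omega(K)$, and let $\chi_\omega\in C_K(\wh F)$ be the characteristic function of the fibre over $\omega$. In $M_k(Q)\otimes M_\Omega(K)$ consider the units
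$$T=\sum_\omega\chi_\omega1_k\otimes\sigma(\omega),\qquad D=\sum_\omega\phi(\omega)\otimes E_{\omega,\omega}.$$
They satisfy
$$T(t_i1_k\otimes1)T^{-1}=t_i1_k\otimes\sigma(s_i),\qquad D(1\otimes\sigma(s_i))D^{-1}=\sum_\omega\phi(s_i\omega)\phi(\omega)^{-1}\otimes E_{s_i\omega,\omega}.$$
Both right sides are within $\eps$ of $u_i\otimes\sigma(s_i)$ in normalized rank. So $t_i1_k\otimes1$ is within $2\eps$ of a unit of the matrix algebra $T^{-1}D(1\otimes M_\Omega(K))D^{-1}T$. Inversion preserves the distance between units, and $M_{k|\Omega|}(Q)\cong Q$. As $\eps$ is arbitrary, every finite subset of $K[F]$ can be approximated inside matrix subalgebras of $Q$.

Now let $H$ be a normal subgroup of finite index $n$, with coset representatives $g_j$. The matrix units $t_{g_j}\chi_{\wh H}t_{g_l}^{-1}$ identify $\calA_F$ with $M_n(\calA_H)$. If $H$ is small enough, then $S\subseteq M_n(K[H])$ and $S_0\subseteq M_n(K)$. Apply the first part to the free group $H$ and the entries of the elements of $S$, and take $n\times n$ matrices over the resulting algebra.
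\end{proof}

\section{Sylvester matrix rank functions on \texorpdfstring{$\calA$}{A}}\label{sec-rank}

\subsection{The class of actions}

\begin{hypothesis}\label{hyp}
The group $G$ is countably infinite. It has a normal subgroup $N=N_1\times\dots\times N_l$, with $l\ge0$ and each $N_j$ free, such that $G/N$ is amenable. The measure $\mu$ is ergodic, and:
\begin{enumerate}[a)]
\item for all finitely generated subgroups $N_j'\le N_j$, the action of $N'=N_1'\times\dots\times N_l'$ on $X$ extends to a continuous free action of $\wh{N'}$;
\item $(X,\mu)$ has a measurable factor on which $G$ acts through an essentially free action of $G/N$.
\end{enumerate}
\end{hypothesis}

These conditions imply that the action of $G$ is essentially free, and for $N=1$ they say nothing more.

They hold for $X=\wh G$ if $G$ is finitely generated, $G/N$ is residually finite, and the maps $\wh{N'}\to\wh G$ are injective. The last requirement is met if $G=N$, or if all finitely generated subgroups of $G$ are separable. This covers finite products of finitely generated free groups. It covers limit groups, which are free-by-nilpotent \cite{Koc} and subgroup separable \cite{Wil}. It also covers closed hyperbolic $3$-manifold groups, which are subgroup separable and virtually fibred \cite{Agol}. For these, take $N$ to be the second derived subgroup of a fibred normal subgroup of finite index.

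Every pair $(G,N)$ as above has such an action. By M. Hall's theorem, $N$ embeds in a metrizable profinite group $P$ so that all the maps $\wh{N'}\to P$ are injective. Let $G$ act by left translation on
$$X=\{f\colon G\to P: f(gn)=n^{-1}f(g)\text{ for }g\in G,\ n\in N\}\times(\{0,1\}^{\mathbb N})^{G/N},$$
with the product of the Haar measures. The group $N$ acts by translations of the first factor, so a) holds. Almost every ergodic component satisfies b).

\subsection{Uniqueness and the rank completion}

\begin{theorem}\label{thm-main}
Assume Hypothesis \ref{hyp}, and let $K$ be any field. Then $\calA$ has exactly one compatible rank function. It is extremal, it is faithful if $\mu$ has full support, and
$$\wt\calA\cong\calM_K.$$
In particular, it is induced by a homomorphism $\calA\to\calM_K$.
\end{theorem}

\begin{proof}
We begin with $\calB=C_K(X)\rtimes N$. A free action of a profinite group on a profinite space has a continuous section \cite[Lemma 5.6.5]{RZ}. So for $N'$ as in a) we have $X\cong\wh{N'}\times Z$, the measure $\mu$ is the product of Haar measure and a measure on $Z$, and
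$$C_K(X)\rtimes N'=\calA_{N_1'}\otimes\dots\otimes\calA_{N_l'}\otimes C_K(Z).$$
This algebra has a compatible rank function: use the finite quotients of $N'$ as in Lemma \ref{lem-free}, and integrate over $Z$. It has only one, by Corollary \ref{cor-formula}(i) applied successively to $F=N_j'$ and $B=C_K(X)\rtimes(N_1'\times\dots\times N_{j-1}')$. Hence the directed union $\calB$ has a unique compatible rank function $\rk_\calB$.

For existence on $\calA$ we use the usual F\o lner construction (compare \cite{JL}). Choose representatives $g_\omega$ for $\omega\in G/N$. The $t_{g_\omega}$ form a basis of $\calA$ as a right $\calB$-module. Let $(\Phi_j)$ be a F\o lner sequence in $G/N$, and let $\lambda_j(a)\in M_{\Phi_j}(\calB)$ be the compression of left multiplication by $a$. Then $\lambda_j(ab)-\lambda_j(a)\lambda_j(b)$ has $o(|\Phi_j|)$ nonzero columns. So an ultralimit of $\rk_\calB(\lambda_j(\cdot))/|\Phi_j|$ is a rank function, and it is compatible because $\mu$ is invariant.

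Now take any compatible rank function and a finite set $S\subseteq\calA$. Apply Lemma \ref{lem-rokhlin} to $G\to G/N$, and let $\Omega$ be the range of $\phi$. Consider the row $v=(e_\omega t_{g_\omega})_{\omega\in\Omega}$ and the column $v'=(t_{g_\omega}^{-1}e_\omega)_{\omega\in\Omega}$. Then $vv'=1$, and $p=v'v$ is a diagonal idempotent matrix over $C_K(X)$. For $a=\sum_gf_gt_g\in S$ put
$$a'=\sum_{g,\omega}f_ge_{g\omega}t_ge_\omega.$$
By the choice of $\phi$ we can make $\rk(a-a')$ as small as we like, uniformly over all compatible rank functions. The matrix $v'a'v$ lies in $pM_\Omega(\calB)p$ and has the same rank as $a'$. The same is true for matrices with entries in $S$. Thus $\rk$ is determined by $\rk_\calB$.

Each term of a proper convex decomposition of $\rk$ induces an invariant measure, and this measure is $\mu$ by ergodicity. So uniqueness implies extremality. If $a=\sum_gf_gt_g$ has $f_h\ne0$ and $\mu$ has full support, essential freeness gives a nonempty clopen set $U$ such that $\chi_Uat_h^{-1}\chi_U$ is a nonzero multiple of $\chi_U$. Hence $\rk(a)\ge\mu(U)>0$.

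It remains to check the approximation property of Lemma \ref{lem-recognition}. Write $\calU\cong\calU^{\otimes(l+1)}$ and use one tensor factor for each $j$. The algebras $\wt{\calA_{N_j'}}$ then sit in $\wt\calA$, commuting with each other and with $C_K(Z)$. Finitely many commuting matricial algebras generate a matricial algebra. So Proposition \ref{prop-matricial}, for $N'$ large enough, gives a matricial algebra $\calC\subseteq\wt\calA$ which contains the entries of $p$ and approximates the entries of all the $v'a'v$ as closely as we wish. The subalgebra $vM_\Omega(\calC)v'\cong pM_\Omega(\calC)p$ of $\wt\calA$ is matricial and approximates $S$.
\end{proof}

\begin{theorem}\label{thm-amenable}
Let $G$ be countably infinite and amenable, and let the action on $(X,\mu)$ be ergodic and essentially free. Then $\ol\calA\cong\calM_K$. This is a $*$-isomorphism for every involution of $K$.
\end{theorem}

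\begin{proof}
We argue by orbit equivalence, as in \cite{Elek16}. By continuity, $\chi_U\in\ol\calA$ is defined for every Borel set $U$. Let $\theta$ be a partial Borel bijection whose graph lies in the orbit relation. By essential freeness the series $t_\theta=\sum_gt_g\chi_{\{y:\theta y=gy\}}$ converges, and $t_\theta t_{\theta'}=t_{\theta\theta'}$.

By the theorems of Dye and Ornstein--Weiss \cite{OW}, the orbit relation is isomorphic to the tail relation on $\{0,1\}^{\mathbb N}$ with its uniform measure. The maps replacing one prefix of length $n$ by another give matrix units $e_{ij}^{(n)}$. Together they define an embedding of $\varinjlim M_{2^n}(K)$ in $\ol\calA$, which is necessarily isometric. The closure of its image contains every $\chi_U$. It also contains $t_g$, which is the limit of $\sum_{i,j}e_{ij}^{(n)}\chi_{U_{ij}}$, where $U_{ij}$ is the set on which $g$ agrees with the corresponding replacement. Hence $\ol\calA\cong\calM_K$.

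Given an involution of $K$, the function $a\mapsto\rk(a^*)$ is a compatible rank function, so it equals $\rk$. The involution therefore extends to $\ol\calA$, and $t_\theta^*=t_{\theta^{-1}}$. In particular $(e_{ij}^{(n)})^*=e_{ji}^{(n)}$.
\end{proof}

\begin{corollary}\label{cor-product}
Let $(G,X,\mu)$ satisfy Hypothesis \ref{hyp}, and let $(\Gamma,Y,\nu)$ be as in Theorem \ref{thm-amenable}. Then $C_K(X\times Y)\rtimes(G\times\Gamma)$ has exactly one rank function compatible with $\mu\times\nu$, and its completion is isomorphic to $\calM_K$. This applies to $F_r\times\Z$ acting on its profinite completion.
\end{corollary}

\begin{proof}
The product satisfies Hypothesis \ref{hyp}, which gives existence and uniqueness. By Theorem \ref{thm-amenable}, the closure of $C_K(Y)\rtimes\Gamma$ contains a dense copy of $\calU$, and this copy commutes with $\calA$. So $\calA\otimes\calU$ has dense image in the completion, which is therefore $\wt\calA\cong\calM_K$.
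\end{proof}

\begin{remark}
The involution does detect amenability. The ring $\calM_\C$ is a $*$-algebra of operators affiliated with the hyperfinite $II_1$ factor. For an essentially free action, a rank preserving $*$-homomorphism $\calA\to\calM_\C$ sends the $t_g$, $g\ne1$, to unitaries of trace zero in that factor. So the group von Neumann algebra embeds in it, and $G$ is amenable. Thus, over $\C$ with complex conjugation, Theorem \ref{thm-amenable} gives the exact range of the $*$-isomorphism for such actions.
\end{remark}

\section{The space \texorpdfstring{$\Ps(\calA)$}{P(A)}}\label{sec-space}

Let $G=F$ be free on $s_1,\dots,s_r$, with $r\ge2$. The action on $(X,\mu)$ has \emph{spectral gap} $\kappa>0$ if
$$\sum_{i=1}^r\|f\circ s_i-f\|_2^2\ge\kappa\,\Big\|f-\int f\,d\mu\Big\|_2^2\qquad(f\in L^2(\mu)).$$
Such an action is ergodic.

\begin{theorem}\label{thm-space}
\begin{enumerate}[(i)]
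\item If $(X,\mu)$ has the pro-$p$ completion of $F$ as a measurable factor, for some prime $p$, then $\calA$ has exactly one compatible rank function.
\item Suppose that $K$ has characteristic zero, that $\mu$ is atomless, and that the action has spectral gap $\kappa$. Put $a=1+t_1+\dots+t_r$ and $c=r/(2r+2+16r^2/\kappa)$. Then every number in $[1-c,1]$ is the rank of $a$ for some compatible rank function.
\end{enumerate}
\end{theorem}

Part (ii) applies to the Bernoulli shift, for which $\calA\cong K[\Z_2\wr F]$. By Selberg's theorem it also applies to a free subgroup of finite index in $SL_2(\Z)$ acting on its $p$-adic closure. So two profinite completions of one free group can behave in opposite ways.

We prove (ii) by bounding from below the number of generators of $(\calA/\calA a)^k$. The argument is a linear relative of the folding method of Arzhantseva and Ol'shanskii \cite{AO}. Spectral gap enters through orthogonal projections, as in \cite{LZ}.

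\subsection{An Euler characteristic}

In this subsection $K=\C$. Let $W$ be spanned by $w_0,\dots,w_r$, subject to $\sum_iw_i=0$. The left module $P=\C[F]/\C[F]a$ is obtained from the copies $gW$, $g\in F$, by identifying $gw_i$ with $gs_iw_0$ along the edges of the Cayley tree. Attaching one vertex at a time shows that, for a finite subtree $T$, the subspace $W_T=\sum_{g\in T}gW$ of $P$ has dimension $(r-1)|T|+1$. In particular $W\cap s_iW=\C w_i$.

For a finite-dimensional space $E$, the module $M_E=(\calA/\calA a)\otimes E$ consists of the locally constant maps $X\to P\otimes E$. A \emph{bundle} is a finitely generated $C_\C(X)$-submodule $Z\subseteq M_E$. Equivalently, it is a locally constant family $(Z_y)$ of finite-dimensional subspaces of $P\otimes E$. Put
$$|Z|=\int\dim Z_y\,d\mu(y),\qquad\eu(Z)=|Z|-\sum_{i=1}^r|Z\cap t_iZ|.$$
Let $Z^n_E$ be the constant bundle with fibre $W_T\otimes E$, where $T$ is the ball of radius $n$.

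\begin{lemma}\label{lem-euler}
\begin{enumerate}[(i)]
\item $\eu(Z+Z')+\eu(Z\cap Z')\le\eu(Z)+\eu(Z')$.
\item If $E'\subseteq E$ and $\ol Z$ is the image of $Z$ in $M_{E/E'}$, then $\eu(Z)\ge\eu(Z\cap M_{E'})+\eu(\ol Z)$.
\item Adjoining to $Z$ an element of $t_i^{\pm1}Z$ does not increase $\eu(Z)$.
\item $\eu(Z^n_E)=0$ for all $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $(Z+Z')\cap t_i(Z+Z')$ contains $(Z\cap t_iZ)+(Z'\cap t_iZ')$. For (ii), the image of $Z\cap t_iZ$ lies in $\ol Z\cap t_i\ol Z$. In (iii), the number $|Z\cap t_iZ|=|Z\cap t_i^{-1}Z|$ grows by at least as much as $|Z|$ does. Part (iv) is clear for $n=0$. For $n\ge1$ the union $T\cup s_iT$ is a subtree, so $W_T\cap s_iW_T$ has dimension $(r-1)|T\cap s_iT|+1$. The claim follows because $\sum_i|T\cap s_iT|=|T|-1$.
\end{proof}

We use the same notation $|I|$ for locally constant families $I=(I_y)$ of subspaces of $E$, with $(t_iI)_y=I_{s_i^{-1}y}$.

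\begin{lemma}\label{lem-poincare}
Suppose that $|I\cap E'|\le\frac34\dim E'$ for all $E'\subseteq E$. Then
$$\partial I:=\sum_{i=1}^r\big(|I|-|I\cap t_iI|\big)\ge\frac\kappa8\,|I|.$$
\end{lemma}

\begin{proof}
We use induction on $\dim E$. The ratio $|I\cap E'|/\dim E'$, for $E'\ne0$, takes finitely many values. Let $\theta\le3/4$ be the largest, and let $E'$ be a minimal subspace attaining it. If $E'\ne E$, then $I\cap E'$ and the image $\ol I$ in $E/E'$ both satisfy the hypothesis. Since $\partial I\ge\partial(I\cap E')+\partial\ol I$, induction applies.

If $E'=E$, then $I$ is a stable weighted configuration of finitely many subspaces. For such a configuration with rational weights, there is an inner product on $E$ for which the weighted average of the orthogonal projections is scalar. This is the Kempf--Ness theorem for products of Grassmannians \cite{Tot,Kly}. Stability is an open condition on the weights. So we can choose inner products for which the projections $p_y$ onto $I_y$ have $\int p_y\,d\mu$ arbitrarily close to $\theta1_E$. In the Hilbert--Schmidt norm,
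$$\|p_y-p_{y'}\|^2\le\dim I_y+\dim I_{y'}-2\dim(I_y\cap I_{y'}).$$
Apply the spectral gap inequality to the entries of $y\mapsto p_y$ and pass to the limit. We obtain $2\,\partial I\ge\kappa\theta(1-\theta)\dim E\ge\kappa|I|/4$.
\end{proof}

For a bundle $Y\subseteq Z^0_E$ and $0\le i\le r$, put $V^i_y=\{\xi\in E:w_i\otimes\xi\in Y_y\}$. Since $W\cap s_iW=\C w_i$, we have
\begin{equation}\label{eq-euler}
\eu(Y)=|Y|-\sum_{i=1}^r|V^i\cap t_iV^0|.
\end{equation}

\begin{lemma}\label{lem-expansion}
If $Y\subseteq Z^0_E$ and $|Y\cap Z^0_{E'}|\le\frac{3r}4\dim E'$ for all $E'\subseteq E$, then $\eu(Y)\ge2c|Y|/r$.
\end{lemma}

\begin{proof}
Put $I=\bigcap_{i=0}^rV^i$. Since $W\otimes I\subseteq Y$, Lemma \ref{lem-poincare} applies to $I$. The natural map $\bigoplus_iV^i\to Y$ has kernel isomorphic to $I$. So \eqref{eq-euler} is a sum of nonnegative terms:
$$\eu(Y)=\Big(|Y|+|I|-\sum_{i=0}^r|V^i|\Big)+\big(|V^0|-|I|\big)+\sum_{i=1}^r\big(|V^i|-|V^i\cap t_iV^0|\big).$$
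For each $i\ge1$ this gives
$$|I|-|I\cap t_iI|\le\big(|V^i|-|V^i\cap t_iV^0|\big)+\big(|V^0|-|I|\big)\le\eu(Y).$$
Hence $|I|\le8r\eu(Y)/\kappa$. Finally, $|Y|\le\eu(Y)+r|V^0|\le(r+1)\eu(Y)+r|I|$.
\end{proof}

\begin{proposition}\label{prop-generators}
If $M_E$ is generated by finitely many elements $m_j\in\chi_{U_j}M_E$, then $w:=\sum_j\mu(U_j)\ge c\dim E$.
\end{proposition}

\begin{proof}
Write $Z^n=Z^n_E$. Starting from $0$, adjoin the $m_j$, and then their translates in order of word length, until $Z^0$ is covered. Continue with translates of elements of $Z^0$ until some $Z^n$ is reached. Split each adjoined element into pieces supported on clopen sets of measure at most $1/4$. This gives a chain of bundles
$$0=Z_0\subseteq\dots\subseteq Z_L=Z^n,\qquad|Z_{j+1}|-|Z_j|\le1/4.$$
A bundle between $Z_j$ and $Z_{j+1}$ arises by restricting the adjoined element to a clopen set. So by Lemma \ref{lem-euler}(iii), the total increase of $\eu$ along any refinement of the chain is at most $w$. As $\eu$ vanishes at both ends, the same bound holds for the total decrease.

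We first move the chain inside $Z^0$. Put $Y_j=Z_j\cap Z^0$. If $Y_j\subseteq Y\subseteq Y'\subseteq Y_{j+1}$, then $(Z_j+Y)\cap Y'=Y$, and Lemma \ref{lem-euler}(i) gives
$$\eu(Y')-\eu(Y)\ge\eu(Z_j+Y')-\eu(Z_j+Y).$$
So the total decrease of $\eu$ along any refinement of $(Y_j)$ is at most $w$. Again $\eu$ vanishes at both ends, so the total increase is at most $w$ too.

Put $\psi_j(E')=|Y_j\cap Z^0_{E'}|-\frac r2\dim E'$. Let $E_0=0$. Given $E_j$, let $E_{j+1}$ be a subspace of largest dimension among those that maximize $\psi_{j+1}$ over the subspaces containing $E_j$. Then $\psi_j(E')\le\psi_j(E_j)$ for all $E'\supseteq E_j$, and $E_L=E$. Define
$$b(j,E')=\eu(Y_j+Z^0_{E'}).$$
By \eqref{eq-euler}, this is also the value of $\eu$ on the image of $Y_j$ in $M_{E/E'}$.

Let $Y_j'=Y_{j+1}\cap(Y_j+Z^0_{E_j})$. Lemma \ref{lem-euler}(i) gives $b(j+1,E_j)-b(j,E_j)\le\eu(Y_{j+1})-\eu(Y_j')$. Since $Y_j\subseteq Y_j'\subseteq Y_{j+1}$, it follows that
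\begin{equation}\label{eq-up}
\sum_j\big(b(j+1,E_j)-b(j,E_j)\big)\le w.
\end{equation}

Next let $Y$ be the image of $Y_{j+1}\cap Z^0_{E_{j+1}}$ in $M_{E_{j+1}/E_j}$. By the choice of $E_{j+1}$ we have $|Y|\ge\frac r2\dim(E_{j+1}/E_j)$. For $E_j\subsetneq E'\subseteq E_{j+1}$, the inequality $\psi_j(E')\le\psi_j(E_j)$ gives
$$|Y\cap Z^0_{E'/E_j}|\le\frac r2\dim(E'/E_j)+\frac14\le\frac{3r}4\dim(E'/E_j).$$
So Lemmas \ref{lem-euler}(ii) and \ref{lem-expansion} yield
\begin{equation}\label{eq-down}
b(j+1,E_j)-b(j+1,E_{j+1})\ge\eu(Y)\ge c\dim(E_{j+1}/E_j).
\end{equation}
Since $b(0,E_0)=b(L,E_L)=0$, the sum over $j$ of the left side of \eqref{eq-down} equals the left side of \eqref{eq-up}. Thus $c\dim E\le w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-space}}

Every action of $F$ has a compatible rank function, by the standard sofic approximation. Choose finite sets $\Omega_j$ and maps $y_j\colon\Omega_j\to X$ whose distributions converge to $\mu$. By invariance there are permutations $\sigma_{j,i}$ of $\Omega_j$ with the following property. For each clopen $U$, the proportion of $\omega$ with $\chi_U(y_j(\sigma_{j,i}\omega))\ne\chi_U(s_iy_j(\omega))$ tends to zero. As $F$ is free, the diagonal and permutation matrices define a homomorphism from $\calA$ to the rank ultraproduct of the algebras $M_{\Omega_j}(K)$. The induced rank function is compatible.

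(i) The quotients of $F$ by the terms of its lower central series are residually $p$, so they act freely on their pro-$p$ completions. Lemma \ref{lem-rokhlin} gives the Rokhlin property with $B=C_K(X)$, and Corollary \ref{cor-formula}(i) gives uniqueness.

(ii) Take the compatible rank function for the diagonal action on $X\times\wh F$, and restrict it to $\calA$. In Theorem \ref{thm-formula} with $x=a$ we have $V\subseteq V^+$ for all $V$, so $\rk(a)=1$.

For the other endpoint, use the left modules $\calA\chi_U$ as cells, with costs $\mu(U)$, and let $M=\calA/\calA a$. A filtration of $M^k$ gives generators $m_j\in\chi_{U_j}M^k$ with the same total cost. Only finitely many scalars are needed to write these elements and to witness that they generate. The field they generate embeds in $\C$, so Proposition \ref{prop-generators} shows that $\gamma(M)\ge c$.

Let $p$ be given by Lemma \ref{lem-duality}. Then $c\le p(M)\le p(\calA)\le1$. The function $U\mapsto p(\calA\chi_U)$ extends to an invariant measure dominated by $\mu$, and by ergodicity this measure is $p(\calA)\mu$. Hence $p/p(\calA)$ defines a compatible rank function with $\rk(a)\le1-c$. Convex combinations give all the values in $[1-c,1]$. \qed

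\end{document}
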